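\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Off}{\mathrm{Off}}
\newcommand{\Sel}{\mathrm{Sel}}

\title{A homogeneous non-dyadic image of a $\sigma$-compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct in ZFC a homogeneous compact space which is a continuous image of a $\sigma$-compact Abelian topological group but is not dyadic. Given any cardinal $\theta$, the space can be chosen so that it is not a union of $\theta$ dyadic compacta. In particular, a compact image of a $\sigma$-compact group need not be an image of a Lindel\"of $p$-group.
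\end{abstract}

\section{Introduction}

Every\footnotetext{\emph{Keywords and phrases.} Dyadic compactum, homogeneous space, $\sigma$-compact group, free Abelian topological group. \emph{2020 MSC.} Primary: 54H11. Secondary: 22A05, 54D30, 54B35.} compact group is dyadic, that is, a continuous image of a Cantor cube $2^\tau$. This is the theorem of Ivanovski\u\i\ \cite{Iv} and Kuz'minov \cite{Kuz}. We study how much of it survives for compact continuous images of $\sigma$-compact groups. Like dyadic compacta, these spaces have countable cellularity, by a theorem of Tkachenko \cite{Tk}; see also \cite{Us85}. Moreover, Uspenski\u\i\ \cite{Us90} proved that a compact retract of any topological group is a Dugundji space, and hence is dyadic.

A compact image of a $\sigma$-compact group can fail to be dyadic for a simple reason. A compactification of $\w$ with remainder $2^{\w_1}$ is not dyadic, although it is an image of $\mathbb Z\times 2^{\w_1}$. This space is a countable union of dyadic compacta, and no homogeneous example can be of this kind. Indeed, by the Baire theorem one of the dyadic pieces has non-empty interior, and then finitely many homeomorphic copies of this piece cover the space. The closest general results known to us are due to Arhangel'ski\u\i, and we refer to his paper for the two classes of groups involved.

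\begin{theorem}\textup{(\cite[Corollaries 3.11 and 4.4]{Ar}).}\label{arh}
\begin{itemize}
\item[$(1)$] A homogeneous compactum which is a continuous image of a $cdc$-group is dyadic.
\item[$(2)$] Every continuous image of a Lindel\"of $p$-group is a union of at most $\cc$ dyadic compacta.
\end{itemize}
\end{theorem}

By \cite[Example 2.8]{Ar}, not every $\sigma$-compact group is an image of a Lindel\"of $p$-group. Theorem~\ref{arh} leaves open the following question about arbitrary $\sigma$-compact groups.

\begin{question}\label{q}
Let $T$ be a compact continuous image of a $\sigma$-compact group. If $T$ is homogeneous, must it be dyadic? In general, must $T$ be a union of countably many, or at least of $\cc$ many, dyadic compacta?
\end{question}

We answer all parts of Question~\ref{q} in the negative, without additional set-theoretic assumptions.

\begin{theorem}\label{main}
For every cardinal $\theta\geq1$ there exist a $\sigma$-compact Abelian topological group $\Gamma$, a compact set $L\subset\Gamma$, a zero-dimensional homogeneous compactum $T$, and a continuous map $\psi:\Gamma\to T$ such that $\psi(L)=T$ and $T$ is not a union of $\theta$ dyadic compacta.
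\end{theorem}

The equality $\psi(L)=T$ makes $\psi$ a quotient map. So retractions cannot be replaced by quotient maps in Uspenski\u\i's theorem, even for $\sigma$-compact groups and homogeneous images. Taking $\theta=\cc$ and applying Theorem~\ref{arh}(2), we also get the following.

\begin{corollary}
Some homogeneous compactum is a continuous image of a $\sigma$-compact group but not of any Lindel\"of $p$-group.
\end{corollary}

In Section~\ref{relation} we construct a compactum $R$ over the Cantor set. A $\sigma$-compact group can be mapped into $R$ so as to cover the Cantor set, but a metrizable compactum cannot. In Section~\ref{nondyadic} we build a compactum $X$ such that any map of a Cantor cube onto $X$ would produce such a metrizable compactum. Section~\ref{patterns} introduces a class of bundles derived from $X$. They can all be parametrized by one group, and each can be modified so that a given fibre shrinks to a given point. In Section~\ref{homogeneous} we show that a long tower of these bundles is homogeneous. The weight of the resulting space is large, and we do not know the least weight of a counterexample.

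Several ingredients have earlier models. Coordinates which are remembered only over an open set occur in Pashenkov's homogeneous compactum \cite{Pa} and in Milovich's amalgams \cite{Mi}. The argument of Section~\ref{nondyadic} is in the spirit of Shapiro's proof \cite{Sh} that the hyperspace of $2^{\w_2}$ is not dyadic. The last step is a back-and-forth construction of the Fra\"\i ss\'e--J\'onsson type \cite{Jo}.

Spaces are Hausdorff throughout, and a compactum is a compact space.

\section{A compactum over the Cantor set}\label{relation}

We regard $C=2^\w$ as a compact group. For $c,x\in C$ let $\Delta(c,x)$ be the first coordinate at which $c$ and $x$ differ, with $\Delta(c,c)=\infty$. Two facts will be used without mention. If $\Delta(c,x)<\Delta(c,y)$, then $\Delta(x,y)=\Delta(c,x)$. If $\Delta(c,x)=\Delta(c,y)=j<\infty$, then $\Delta(x,y)>j$.

Let $K$ be the \v Cech--Stone compactification of the set $C$ with the discrete topology, and let $G$ be the free Abelian topological group on $K$. We view the elements of $G$ as finitely supported integer-valued measures on $K$. The sets $B_n=\{g:\|g\|\leq n\}$ are compact and cover $G$. By a classical theorem of Graev, a subset of $G$ is open if and only if its trace on every $B_n$ is relatively open; see \cite[Section 7.4]{AT}. The natural map $K\to C$ extends to a continuous homomorphism $f:G\to C$, and $f(K)=C$.

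Let $\W$ be the family of clopen subsets of $G$, and let $D=2^\W$. Define $\iota:G\to D$ by $\iota(g)(W)=1$ if and only if $g\in W$. For $x\in C$ let $H_x$ consist of all sequences $h=(h_j)_{j\in\w}$ of continuous functions $h_j:D\to2$ for which there is a continuous $\bar h:G\to2$ satisfying
$$\bar h(g)=h_j(\iota(g))\quad\mbox{whenever }\Delta(f(g),x)=j.$$
We fix one such $\bar h$ for each $x$ and each $h\in H_x$. Put
$$\Phi=\prod_{x\in C}H_x,\qquad I=(\w\times\W)\sqcup(C\times\Phi).$$
For $p\in2^I$ we write $p_j=p(j,\cdot)\in D$. A pair $(x,\varphi)\in C\times\Phi$ is \emph{violated at level $j$} by $(c,p)\in C\times2^I$ if
$$\Delta(c,x)=j\quad\mbox{and}\quad p(x,\varphi)\neq\varphi(x)_j(p_j).$$
This is a clopen condition on $(c,p)$. Let $R$ be the set of all $(c,p)$ such that for all $\varphi\in\Phi$ and $j\in\w$ there is at most one $x$ with $(x,\varphi)$ violated at level $j$. Then $R$ is closed in $C\times 2^I$.

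\begin{theorem}\label{nometr}
There is no continuous map from a metrizable compactum to $R$ whose first coordinate is onto $C$.
\end{theorem}

We need two classical facts. A weak$^*$ null sequence in $C(K)^*=\ell_\infty(C)^*$ is weakly null (Grothendieck \cite{Gr}). A weakly null sequence in $\ell_1(K)$ is norm null (Schur).

\begin{lemma}\label{osc}
Let $x\in C$, let $j_0<j_1<\cdots$, and let $d_k\in D$ for $k\in\w$. Then there is $h\in H_x$ such that the sequence $(h_{j_k}(d_k))_{k\in\w}$ is not eventually constant.
\end{lemma}

\begin{proof}
The sets $G_j=\{g:\Delta(f(g),x)=j\}$ are clopen and pairwise disjoint. Let $D_j$ be the closure of $\iota(G_j)$. We may freely pass to subsequences.

Suppose first that $d_k\notin D_{j_k}$ for all $k$. For even $k$ let $h_{j_k}$ vanish on $D_{j_k}$ and take the value $1$ at $d_k$. Let all other $h_j$ be zero. This $h$ works, with $\bar h=0$.

So assume that $d_k\in D_{j_k}$ for all $k$. It suffices to find $W\in\W$ such that $d_k(W)$ is not eventually constant, because then we can put $h_j(d)=d(W)$ for all $j$. After passing to a subsequence, one of the following holds.

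Case 1. There is $n$ such that $d_k=\iota(g_k)$ with $g_k\in B_n$ for all $k$. Then $g_k\in G_{j_k}$, so the $g_k$ are distinct and $\|g_k-g_{k+1}\|\geq1$. By the two facts above, the bounded sequence $g_k-g_{k+1}$ is not weak$^*$ null. Hence for some clopen $A\subset K$ the bounded sequence of integers $g_k(A)$ is not eventually constant. Take $W=\{g:g(A)=m\}$, where $m$ occurs infinitely often in this sequence.

Case 2. $d_k\notin\iota(B_k)$ for all $k$. Choose a clopen neighbourhood $N_k$ of $d_k$ missing $\iota(B_k)$, and put $W_k=G_{j_k}\cap\iota^{-1}(N_k)$. Then $d_k$ is in the closure of $\iota(W_k)$. Each $B_n$ meets only finitely many of the pairwise disjoint clopen sets $W_k$, so $W=\bigcup_kW_{2k}$ is clopen. We have $d_k(W)=1$ exactly when $k$ is even.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{nometr}.}
Suppose that $y\mapsto(c(y),p(y))$ is such a map on a metrizable compactum $Y$. For each $x\in C$ choose a convergent sequence $(y^x_k)$ in $Y$ such that the numbers $j_k=\Delta(c(y^x_k),x)$ are finite and strictly increasing. By Lemma~\ref{osc} there is $\varphi(x)\in H_x$ such that $\varphi(x)_{j_k}(p(y_k^x)_{j_k})$ is not eventually constant. This defines a single element $\varphi\in\Phi$.

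For each $x$ the sequence $p(y^x_k)(x,\varphi)$ is eventually constant. Hence $(x,\varphi)$ is violated at some level on a non-empty clopen subset of $Y$. The level is the same for uncountably many $x$, and the corresponding clopen sets are pairwise disjoint by the definition of $R$. This is impossible in $Y$. \hfill$\Box$
\medskip

In contrast, $G$ can be mapped into $R$ over $C$, even when many coordinates are prescribed. Let $B$ be a zero-dimensional compactum with a continuous map $c:B\to C$. An \emph{assignment} on $B$ is a continuous map $\pi:B\to\{0,1,*\}^I$. A point $p\in2^I$ \emph{extends} $\pi(b)$ if $p(i)=\pi(b)(i)$ whenever $\pi(b)(i)\neq*$. A pair $(x,\varphi)$ is \emph{threatened} at $b$ if $\pi(b)(x,\varphi)\neq*$ and $(x,\varphi)$ is violated by $(c(b),p)$ for some $p$ extending $\pi(b)$. We call $\pi$ \emph{tame} if the following hold.
\begin{itemize}
\item[$(i)$] There are clopen sets $P_j\subset B$ such that $\pi(b)(j,W)=*$ for all $b\notin P_j$ and $W\in\W$. Moreover, for each $y\in C$ only finitely many $j$ satisfy $\Delta(c(b),y)=j$ for some $b\in P_j$.
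\item[$(ii)$] For all $b,\varphi,j$ there is at most one $x$ such that $\Delta(c(b),x)=j$ and $(x,\varphi)$ is threatened at $b$.
\item[$(iii)$] For all $\varphi\in\Phi$ and $y\in C$ there are only finitely many $x$ such that $(x,\varphi)$ is threatened at some $b$ with $\Delta(x,y)>\Delta(c(b),y)$.
\end{itemize}
The assignment with constant value $*$ is tame. Tameness is preserved when $c$ and $\pi$ are both composed with a continuous map $B'\to B$.

\begin{lemma}\label{lift}
If $\pi$ is tame, then there is a continuous map
$$\sigma:\{(b,g)\in B\times G:f(g)=c(b)\}\to2^I$$
such that $\sigma(b,g)$ extends $\pi(b)$ and $(c(b),\sigma(b,g))\in R$ for all $(b,g)$.
\end{lemma}

\begin{proof}
We define $p=\sigma(b,g)$. If $b\notin P_j$, put $p_j=\iota(g)$. If $b\in P_j$, obtain $p_j$ from $\pi(b)(j,\cdot)$ by replacing $*$ with $0$. Let $p(x,\varphi)=\pi(b)(x,\varphi)$ if this value is not $*$. Otherwise put
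$$p(x,\varphi)=\left\{\begin{array}{ll}
\varphi(x)_j(p_j),&\mbox{if }\Delta(c(b),x)=j<\infty,\\
\overline{\varphi(x)}(g),&\mbox{if }c(b)=x.
\end{array}\right.$$
Continuity of the last formula needs checking only where $c(b)=x$. By $(i)$, the formula gives $\overline{\varphi(x)}(g)$ whenever $\Delta(c(b),x)$ is large enough, so it is continuous there too. Every pair violated by $(c(b),p)$ is threatened at $b$. Hence $(c(b),p)\in R$ by $(ii)$.
\end{proof}

The next proposition says that all coordinates can be prescribed at one point without losing tameness. We identify subsets of $B$ with their preimages in $B\times(2^\w)^I$.

\begin{proposition}\label{pinR}
Let $\pi$ be tame, $b_0\in B$, and $c_0=c(b_0)$. Suppose that $q$ extends $\pi(b_0)$ and $(c_0,q)\in R$. Then there are clopen neighbourhoods $A'_i$, $i\in I$, of $(b_0,0)$ in $B\times(2^\w)^I$ with the following properties.
\begin{itemize}
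\item[$(a)$] Membership of $(b,u)$ in $A'_i$ depends only on $b$ if $i\in\w\times\W$, and only on $b$ and $u|(\w\times\W)$ if $i\in C\times\Phi$.
\item[$(b)$] $\pi(b)(i)=\pi(b_0)(i)$ for all $(b,u)\in A'_i$.
\item[$(c)$] Let $A_i=\{(b,u)\in A'_i:u_i(0)=0\}$. Put $\pi^+(b,u)(i)=q(i)$ on $A_i$, and $\pi^+(b,u)(i)=\pi(b)(i)$ elsewhere. Then $\pi^+$ is tame.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N_i=\{b:\pi(b)(i)=\pi(b_0)(i)\}$ and $C_j=\{b:\Delta(c(b),c_0)>j\}$. For $i=(j,W)$ put $A'_i=N_i\cap C_j$. Then $(i)$ holds for $\pi^+$ with $P_j\cup C_j$ in place of $P_j$, because $b\in C_j$ and $\Delta(c(b),y)=j$ imply $j=\Delta(c_0,y)$.

Fix $\varphi\in\Phi$. Call $x$ \emph{exceptional} if $(x,\varphi)$ is violated by $(c_0,q)$. For each $j$ there is at most one exceptional $x$ with $\Delta(c_0,x)=j$.

For $x\neq c_0$ and $j=\Delta(c_0,x)$, let $L_x$ be the intersection of $N_{(x,\varphi)}\cap C_j$ with the sets $A_{(j,W)}$, where $W$ runs over the finitely many coordinates on which $\varphi(x)_j$ depends. At a point of $L_x$ we have $\Delta(c(b),x)=j$, and $\pi^+$ prescribes these coordinates as in $q$. If $\pi^+$ prescribes the coordinate $(x,\varphi)$ there, it prescribes the value $q(x,\varphi)$. Consequently,
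\begin{equation}\label{safe}
\mbox{if $x$ is not exceptional, then $\pi^+$ threatens $(x,\varphi)$ nowhere in $L_x$.}
\end{equation}
We now define $A'_{(x,\varphi)}$.
\begin{itemize}
\item If $x\neq c_0$ is not exceptional, put $A'_{(x,\varphi)}=L_x$.
\item Let $x$ be exceptional and $j=\Delta(c_0,x)$. Let $F_x$ be the set of $x'\neq x$ such that $\Delta(c_0,x')=j$ and $\pi$ threatens $(x',\varphi)$ at some point of $C_j$. This set is finite by $(iii)$ with $y=x$. Put $A'_{(x,\varphi)}=L_x\cap\bigcap_{x'\in F_x}L_{x'}$.
\item Let $F$ be the finite set given by $(iii)$ for $y=c_0$. Choose $n\in\w$ with $n\geq\Delta(x',c_0)$ for all $x'\in F\setminus\{c_0\}$, and put $A'_{(c_0,\varphi)}=N_{(c_0,\varphi)}\cap C_n$.
\end{itemize}
Conditions $(a)$ and $(b)$ are clear. By $(b)$, every point extending $\pi^+(b,u)$ extends $\pi(b)$.

Call $x$ \emph{new} at $(b,u)$ if $(x,\varphi)$ is threatened by $\pi^+$ at $(b,u)$ but not by $\pi$ at $b$. Then $(b,u)\in A_{(x,\varphi)}$. By (\ref{safe}), either $x=c_0$, or
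\begin{equation}\label{new}
x\mbox{ is exceptional and }\Delta(c(b),x)=\Delta(c_0,x)<\Delta(c(b),c_0).
\end{equation}

To check $(ii)$, suppose that $\pi^+$ threatens $(x,\varphi)$ and $(x',\varphi)$ at $(b,u)$, where $x\neq x'$ and $\Delta(c(b),x)=\Delta(c(b),x')=j$. Since $\pi$ is tame, we may assume that $x$ is new.

If $x\neq c_0$, then $b\in C_j$ and $\Delta(c_0,x')=j$ by (\ref{new}). So $x'$ is neither exceptional nor equal to $c_0$, and hence it is not new. Thus $x'\in F_x$ and $(b,u)\in L_{x'}$, contrary to (\ref{safe}).

If $x=c_0$, then $j=\Delta(c(b),c_0)>n$, and $x'$ is not new by (\ref{new}). Since $\Delta(x',c_0)>j$, we get $x'\in F$, contrary to the choice of $n$.

To check $(iii)$, fix $y$ and suppose that $x\neq c_0$ is new at $(b,u)$, with $\Delta(x,y)>\Delta(c(b),y)$. Then $\Delta(c(b),y)=\Delta(c(b),x)$, and (\ref{new}) gives $\Delta(c_0,y)=\Delta(c_0,x)$. There is at most one exceptional $x$ with this property. So the finite set in $(iii)$ gains at most two elements.
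\end{proof}

\section{A non-dyadic compactum}\label{nondyadic}

Let $\kappa=(2^\cc)^+$ and $S=(\w+1)^\kappa$. The set $V$ of \emph{vertices} consists of the symbols $(\alpha,A)$ and $[\alpha,\beta]$, where $\alpha\neq\beta$ are below $\kappa$ and $A\subset\w$. To them we attach the open subsets
$$O_{(\alpha,A)}=\{s:s(\alpha)\in A\},\qquad O_{[\alpha,\beta]}=\{s:s(\alpha)=s(\beta)<\w\}$$
of $S$. The set $\E$ of \emph{edges} consists of all triples
$$e=\{[\alpha,\beta],\ (\alpha,A),\ (\beta,\w\setminus A)\}.$$
Note that $\bigcap_{v\in e}O_v=\emptyset$ for every edge $e$.

Let $X^\sharp$ be the closed set of all points
$$(c,s,(p^e)_{e\in\E},r,z)\in C\times S\times(2^I)^\E\times2^V\times\prod_{e\in\E}e$$
such that $r(z_e)=0$ for every $e$ with $(c,p^e)\notin R$. At such a point, we say that $v$ is \emph{on} if $s\in O_v$ and $r(v)=1$. We say that $e$ \emph{selects} $v$ if $(c,p^e)\notin R$ and $z_e=v$. Identify two points if they have the same $c,s,(p^e)$, the same vertices on, and the same selections. Let $X$ be the quotient space.

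The conditions ``$v$ is on'' and ``$e$ selects $v$'' define open subsets of $X$. The first is clopen over any clopen subset of $O_v$. The second is clopen over any clopen set of pairs $(c,p^e)$ missing $R$. These sets, together with the coordinates $c,s,(p^e)$, separate points. Hence $X$ is a zero-dimensional compactum. No edge selects a vertex which is on.

For every $(c,s)$ there is a point of $X$ over $(c,s)$ at which all $v$ with $s\in O_v$ are on. Indeed, let $r(v)=1$ exactly for these $v$, and choose $z_e\in e$ with $s\notin O_{z_e}$.

\begin{theorem}\label{X}
The space $X$ is not dyadic.
\end{theorem}

\begin{proof}
Suppose that $t:2^\Lambda\to X$ is a continuous surjection, and let $c:2^\Lambda\to C$ be its first coordinate. Let $Z_v$ be the closure of $\{y:v\mbox{ is on at }t(y)\}$. The closure of an open subset of a Cantor cube depends on countably many coordinates \cite{RS}, and so does the map $c$.

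It suffices to find an edge $e$ such that $Z=\bigcap_{v\in e}Z_v$ satisfies $c(Z)=C$. Indeed, the open set where $e$ selects $v$ misses $Z_v$. So $e$ selects no vertex over $Z$, which means that $(c,p^e)\in R$ there. Take a countable set of coordinates determining $Z$ and $c$. The points of $Z$ vanishing outside this set form a metrizable compactum which $c$ maps onto $C$, contrary to Theorem~\ref{nometr}.

For $\alpha<\kappa$ choose $J_\alpha\subset\Lambda$ of size at most $\cc$ which determines $c$ and all the sets $Z_{(\alpha,A)}$, and which contains one fixed countable set determining $c$. By the $\Delta$-system lemma \cite[Theorem II.1.6]{Ku}, $\kappa$ many of the $J_\alpha$ form a $\Delta$-system with a root $\rho$. We may assume that the sets $J_\alpha\setminus\rho$ have the same size, and we identify each of them with one set $J$.

Now $Z_{(\alpha,A)}$ corresponds to a closed subset of $2^\rho\times2^J$ depending on countably many coordinates. There are at most $\cc$ such sets, and $\cc^\cc<\kappa$. Thinning out again, we may assume that for every $A$ this set $Y_A$ does not depend on $\alpha$.

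For distinct $\alpha,\beta$ among the remaining indices, the projection of $Z_{[\alpha,\beta]}$ to $2^{J_\alpha\cup J_\beta}$ corresponds to a closed subset of $2^\rho\times2^J\times2^J$ depending on countably many coordinates. Choose pairwise disjoint pairs $(\alpha_n,\beta_n)$, $n\in\w$, for which this is the same set $\Sigma$. Fix a countable $P\subset J$ such that membership of $(\zeta,\xi,\eta)$ in $\Sigma$ depends only on $\zeta$, $\xi|P$ and $\eta|P$.

Take $s\in S$ with $s(\alpha_n)=s(\beta_n)=n$ for all $n$, and a countable dense set $C_0\subset C$. For $a\in C_0$ choose $y^a\in2^\Lambda$ such that $t(y^a)$ lies over $(a,s)$ and has all $v$ with $s\in O_v$ on. Put $\zeta^a=y^a|\rho$. Let $\xi^a_n,\eta^a_n\in2^J$ be the restrictions of $y^a$ to $J_{\alpha_n}\setminus\rho$ and $J_{\beta_n}\setminus\rho$. Then
$$(\zeta^a,\xi_n^a,\eta_n^a)\in\Sigma\ \mbox{ for all }n,\qquad(\zeta^a,\xi^a_n),\,(\zeta^a,\eta_n^a)\in Y_A\ \mbox{ for }n\in A.$$
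Choose an infinite $N_a\subset\w$ along which $\xi^a_n|P$ and $\eta^a_n|P$ converge. Since $C_0$ is countable, there is $A\subset\w$ such that $N_a\cap A$ and $N_a\setminus A$ are infinite for all $a\in C_0$. We claim that the edge
$$e=\{[\alpha_0,\beta_0],\ (\alpha_0,A),\ (\beta_0,\w\setminus A)\}$$
is as required.

Given $a\in C_0$, let $\xi$ be a cluster point of $(\xi^a_n)_{n\in N_a\cap A}$, and let $\eta$ be a cluster point of $(\eta^a_n)_{n\in N_a\setminus A}$. Then $(\zeta^a,\xi)\in Y_A$ and $(\zeta^a,\eta)\in Y_{\w\setminus A}$. By the choice of $P$ and $N_a$, also $(\zeta^a,\xi,\eta)\in\Sigma$. Any $y\in Z_{[\alpha_0,\beta_0]}$ projecting to this triple belongs to $Z$ and satisfies $c(y)=a$. Thus the closed set $c(Z)$ contains $C_0$, and so it equals $C$.
\end{proof}

\section{Patterns and extensions}\label{patterns}

A \emph{base} is a zero-dimensional compactum $B$ with a continuous map $c_B:B\to C$. A \emph{pattern} $\pp$ on $B$ consists of the following data.
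\begin{itemize}
\item A continuous map $s:B\to S$, and a map $c=c_B+a$, where $a\in C$ is a constant.
\item Disjoint clopen sets $\On_v,\Off_v\subset B$ with $s(\On_v)\subset O_v$, for each $v\in V$.
\item Pairwise disjoint clopen sets $\Sel_{e,v}\subset\Off_v$, $v\in e$, for each $e\in\E$. Their union is denoted by $\Sel_e$.
\item An assignment $\pi_e$ on $B$ whose restriction to $B\setminus\Sel_e$ is tame with respect to $c$, for each $e\in\E$.
\end{itemize}
Let $E(\pp)$ be the closed set of all $(b,x)\in B\times X$ such that $x$ lies over $(c(b),s(b))$ and, at $x$:
\begin{itemize}
\item $v$ is on if $b\in\On_v$, and $v$ is not on if $b\in\Off_v$;
\item $e$ selects no vertex other than $v$ if $b\in\Sel_{e,v}$;
\item $p^e$ extends $\pi_e(b)$.
\end{itemize}

Put $\KK=V\sqcup\E\sqcup(\E\times I)$, $\mu=|\KK|$, and $U=(2^\w)^\KK$. The Cantor cube $U$ is regarded as a group. An \emph{extension} of $B$ is either $B\times U$ or a space of the form $E(\pp)$. It becomes a base through its projection to $B$.

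Suppose that $h:B'\to B$ is continuous and $c_B\circ h$ differs from $c_{B'}$ by a constant. Then patterns can be pulled back along $h$. Hence the pullback of an extension of $B$ is an extension of $B'$.

\begin{proposition}\label{param}
For every extension $E$ of $B$ there is a continuous map
$$\chi:\{(b,g)\in B\times G:f(g)=c_B(b)\}\times U\to E$$
such that $\chi(b,g,\cdot)$ maps $U$ onto the fibre of $E$ over $b$, for every $(b,g)$. In particular, $E$ projects onto $B$.
\end{proposition}

\begin{proof}
This is clear for $B\times U$, so let $E=E(\pp)$. Adding to $g$ a fixed element of $f^{-1}(a)$, we may assume that $f(g)=c(b)$. Let $\sigma_e$ be given by Lemma~\ref{lift} for the restriction of $\pi_e$ to $B\setminus\Sel_e$. The space $(2^I)^\E\times2^V\times\prod_ee$ is a continuous image of $U$, so we may use it in place of $U$. Order each edge linearly.

Given $(b,g)$ and parameters $((p^e),r,z)$, we modify the parameters as follows. First set $r(v)=1$ if $b\in\On_v$, and $r(v)=0$ if $b\in\Off_v$. Then treat each edge $e$.
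\begin{itemize}
\item If now $r(v)=1$ for all $v\in e$, then $b\notin\Sel_e$. Replace $p^e$ by $\sigma_e(b,g)$.
\item Otherwise, overwrite the coordinates of $p^e$ prescribed by $\pi_e(b)$. If $b\in\Sel_{e,v}$, set $z_e=v$. If $b\notin\Sel_e$ and $r(z_e)=1$, replace $z_e$ by the first $v\in e$ with $r(v)=0$.
\end{itemize}
All these case distinctions are clopen. Together with $c(b)$ and $s(b)$, the result is a point of $X^\sharp$ whose class $x$ satisfies $(b,x)\in E$. This defines a continuous map $\chi$.

Now let $(b,x)\in E$. Take the coordinates $p^e$ of $x$, let $r(v)=1$ exactly when $v$ is on at $x$, and let $z_e$ be the vertex selected by $e$ whenever there is one. Since $\bigcap_{v\in e}O_v=\emptyset$, the first alternative above never occurs. These parameters are therefore sent to $(b,x)$.
\end{proof}

The following statement is the source of homogeneity.

\begin{proposition}\label{pin}
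Let $E=E(\pp)$ be an extension of $B$, and let $(b_0,q)\in E$. Then there is an extension $E^+=E(\pp^+)$ of $B\times U$ such that:
\begin{itemize}
\item[$(1)$] the only point of $E^+$ over $(b_0,0)$ is $(b_0,0,q)$;
\item[$(2)$] there is a homeomorphism $\Theta:E\times U\to E^+$ which commutes with the projections to $B$ and sends $(b_0,q,0)$ to $(b_0,0,q)$.
\end{itemize}
\end{proposition}

\begin{proof}
We start with the pullback of $\pp$ to $B\times U$ and enlarge it. For some $k\in\KK$ we shall choose a clopen neighbourhood $A'_k$ of $(b_0,0)$ and a \emph{requirement} on points of $X$ which $q$ satisfies. For the other $k$ we put $A'_k=\emptyset$. The $k$-th requirement will be imposed over
$$A_k=\{(b,u)\in A'_k:u_k(0)=0\}.$$
Write $c_0=c(b_0)$, and let $q^e$ be the $p^e$-coordinate of $q$.

\emph{Vertices.} Suppose that $s(b_0)\in O_v$. The $v$-th requirement is that $v$ be on if and only if it is on at $q$. Let $A'_v$ be a clopen neighbourhood of $b_0$ with $s(A'_v)\subset O_v$. If $v$ is on at $q$, choose it disjoint from $\Off_v$ and add $A_v$ to $\On_v$. Otherwise choose it disjoint from $\On_v$ and add $A_v$ to $\Off_v$.

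\emph{Selections.} Suppose that $e$ selects $v$ at $q$. Since $(c_0,q^e)\notin R$, there are a finite $F_e\subset I$ and a clopen neighbourhood $N_e$ of $b_0$ such that $(c(b),p)\notin R$ whenever $b\in N_e$ and $p|F_e=q^e|F_e$. Shrink $N_e$ so that $\pi_e(b)|F_e$ is constant on it, and so that it misses $\On_v$ and the sets $\Sel_{e,v'}$ for $v'\neq v$. The $e$-th requirement is that $p^e|F_e=q^e|F_e$ and that $e$ select $v$.

For each vertex $v$ selected at $q$, fix one edge $e(v)$ selecting it. Put $A'_{e(v)}=N_{e(v)}$, and put $A'_e=N_e\cap A_{e(v)}$ for all other edges $e$ selecting $v$. Add $A_{e(v)}$ to $\Off_v$. For every $e$ selecting $v$, add $A_e$ to $\Sel_{e,v}$ and prescribe the values $q^e|F_e$ over $A_e$. Let $\Sel^+_e$ denote the resulting enlargement of $\Sel_e$.

\emph{Coordinates.} The $(e,i)$-th requirement is $p^e(i)=q^e(i)$. If $(b_0,0)\in\Sel^+_e$, let $A'_{(e,i)}$ be the part of $\Sel^+_e$ on which $\pi_e(b)(i)=\pi_e(b_0)(i)$. If $(b_0,0)\notin\Sel^+_e$, then $e$ selects nothing at $q$, so $(c_0,q^e)\in R$ and $\Sel_e^+=\Sel_e$. In this case obtain the sets $A'_{(e,i)}$ from Proposition~\ref{pinR}, applied to $\pi_e$ on $B\setminus\Sel_e$ with the variables $u_{(e,i)}$. In both cases prescribe the value $q^e(i)$ over $A_{(e,i)}$.

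We check that the resulting data form a pattern $\pp^+$. For each $v$, at most one of $\On_v$ and $\Off_v$ was enlarged, and the added sets miss the other. The new sets $\Sel_{e,v}$ are pairwise disjoint for each $e$ and lie in the new $\Off_v$. No newly prescribed value conflicts with an old one. Finally, outside $\Sel^+_e$ the $e$-th assignment is either unchanged or is given by Proposition~\ref{pinR}, so it is tame there.

The $e(v)$-th requirement already implies that $v$ is not on, so adding $A_{e(v)}$ to $\Off_v$ imposes nothing further. It follows that $E^+=E(\pp^+)$ is the set of all $(b,u,x)$ such that $(b,x)\in E$ and $x$ satisfies the $k$-th requirement whenever $(b,u)\in A_k$. All the requirements together determine $q$ among the points over $(c_0,s(b_0))$. This proves $(1)$.

Well-order $\KK$ by listing first the vertices, then the edges $e(v)$, the other edges, the pairs $(e,i)$ with $i\in\w\times\W$, and the remaining pairs. Then membership of $(b,u)$ in $A'_k$ depends only on $b$ and on the $u_l$ with $l<k$. Moreover, the condition
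\begin{equation}\label{fail}
(b,u)\in A'_k\mbox{ and $x$ fails the $k$-th requirement}
\end{equation}
defines a clopen subset of $E\times U$. Given $(b,x,u')\in E\times U$, define $u$ by recursion on $k$. Let $u_k$ be the sequence $u'_k$ preceded by the digit $1$ if (\ref{fail}) holds, and let $u_k=u'_k$ otherwise. Put $\Theta(b,x,u')=(b,u,x)$.

By induction on $k$, every coordinate of $\Theta$ is continuous. A point $(b,u,x)$ with $(b,x)\in E$ belongs to $E^+$ exactly when $u_k(0)=1$ for all $k$ satisfying (\ref{fail}). Hence $\Theta$ is a bijection onto $E^+$, and so a homeomorphism. Since $q$ satisfies all the requirements, $\Theta(b_0,q,0)=(b_0,0,q)$.
\end{proof}

\section{An example of a homogeneous compactum}\label{homogeneous}

Let $\lambda=(2^\mu)^+$, so that $\lambda$ is regular and $\lambda^\mu=\lambda$. We construct bases
$$T_\alpha\subset C\times\prod_{\beta<\alpha}F_\beta,\qquad\alpha\leq\lambda,$$
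where each $F_\beta$ is $U$ or $X$. We put $T_0=C$, let $T_{\alpha+1}$ be an extension of $T_\alpha$, and take inverse limits at limit stages. All bonding maps are onto by Proposition~\ref{param}.

A pattern is determined by a point of $C$ and at most $\mu$ clopen sets. Hence each $T_\alpha$ has at most $\lambda$ extensions, and the usual bookkeeping lets us arrange the following.
\begin{itemize}
\item[$(*)$] For every $\alpha<\lambda$ and every extension $E$ of $T_\alpha$, there are unboundedly many $\gamma<\lambda$ such that $T_{\gamma+1}$ is the pullback of $E$ to $T_\gamma$.
\end{itemize}

\begin{example}\label{ex}
The zero-dimensional compactum $T=T_\lambda$ is homogeneous and is not dyadic. There is a continuous map $\psi:G\times U^\lambda\to T$ with $\psi(K\times U^\lambda)=T$.
\end{example}

We need one auxiliary statement. For $M\subset\lambda$ and $y\in T$, let $y|M$ consist of the $C$-coordinate of $y$ and its coordinates in $M$. Let $T_M=\{y|M:y\in T\}$, which is a base. Call $M$ \emph{good} if for every $\beta\in M$, $y\in T_\beta$ and $x\in F_\beta$, the truth of $(y,x)\in T_{\beta+1}$ depends only on $x$ and $y|(M\cap\beta)$. The empty set is good, and so is any union of good sets.

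\begin{lemma}\label{good}
Let $M$ be a good set of size less than $\lambda$.
\begin{itemize}
\item[$(1)$] If $\alpha=\min(\lambda\setminus M)$, then $M\cup\{\alpha\}$ is good and $T_{M\cup\{\alpha\}}$ is an extension of $T_M$.
\item[$(2)$] For every extension $E$ of $T_M$ there is $\gamma>\sup M$ such that $M\cup\{\gamma\}$ is good and $T_{M\cup\{\gamma\}}=E$.
\end{itemize}
\end{lemma}

\begin{proof}
$(1)$ The set is good because $\alpha\subset M$. We show that $T_{M\cup\{\alpha\}}$ is the pullback of $T_{\alpha+1}$ along $T_M\to T_\alpha$. Let $y\in T$ and $(y|\alpha,x)\in T_{\alpha+1}$. Extend $(y|\alpha,x)$ to a point of $T$ by recursion on $\beta>\alpha$. If $\beta\in M$, use the coordinate $y(\beta)$, which is permitted since $M$ is good. If $\beta\notin M$, use any permitted coordinate. The resulting point agrees with $y$ on $M$ and has $\alpha$-th coordinate $x$.

$(2)$ Pull $E$ back to some $T_\alpha$ with $\sup M<\alpha<\lambda$, and apply $(*)$.
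\end{proof}

\noindent\textit{Proof of Example~\ref{ex}.}
Let $\chi_\alpha$ be given by Proposition~\ref{param} for the extension $T_{\alpha+1}$ of $T_\alpha$. For $g\in G$ and $(u_\alpha)_{\alpha<\lambda}\in U^\lambda$, define $y=\psi(g,(u_\alpha))$ by recursion:
$$y|0=f(g),\qquad y|(\alpha+1)=\chi_\alpha(y|\alpha,g,u_\alpha).$$
Every coordinate of $\psi$ is continuous. For each $g$, the set $\{g\}\times U^\lambda$ is mapped onto the fibre of $T$ over $f(g)$. Since $f(K)=C$, we get $\psi(K\times U^\lambda)=T$.

Consider the pattern on $C\times U$ in which $c$ is the first projection, $s$ comes from a continuous surjection $U\to S$, all the clopen sets are empty, and nothing is prescribed. The corresponding extension maps onto $X$. By two applications of Lemma~\ref{good}(2), it is of the form $T_M$. Thus $T$ maps onto $X$, and $T$ is not dyadic by Theorem~\ref{X}.

It remains to prove homogeneity. Fix $t,t'\in T$, and let $a\in C$ be the difference of their $C$-coordinates. An \emph{approximation} is a homeomorphism $h:T_M\to T_{M'}$ such that $M$ and $M'$ are good sets of size less than $\lambda$, $h$ adds $a$ to the $C$-coordinate, and $h(t|M)=t'|M'$. The translation of $T_\emptyset=C$ by $a$ is an approximation. One approximation \emph{extends} another if both of its index sets are larger and the two maps commute with the projections.

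We claim that every approximation extends to one whose domain involves $\alpha=\min(\lambda\setminus M)$. By Lemma~\ref{good}(1), $E=T_{M\cup\{\alpha\}}$ is an extension of $T_M$. Its pullback $E'$ along $h^{-1}$ is an extension of $T_{M'}$. The map $h$ induces a homeomorphism $E\to E'$ which sends $t|(M\cup\{\alpha\})$ to $(b_0,q)$, where $b_0=t'|M'$ and $q=t(\alpha)$. By Lemma~\ref{good}(2), choose $\beta>\sup M'$ such that $M'\cup\{\beta\}$ is good and $T_{M'\cup\{\beta\}}=T_{M'}\times U$. Two cases arise.

Case 1. $E=T_M\times U$. The product of $h$ and the translation of $U$ taking $t(\alpha)$ to $t'(\beta)$ is the required approximation.

Case 2. $E$ comes from a pattern. Apply Proposition~\ref{pin} to $E'$ and $(b_0,q)$, obtaining an extension $E^+$ of $T_{M'}\times U$. Translate $E^+$ by $t'(\beta)$ in the coordinate $U$. The result is again an extension of $T_{M'\cup\{\beta\}}$. By Lemma~\ref{good}(2), it equals $T_{M'\cup\{\beta,\gamma\}}$ for some $\gamma>\beta$ such that $M'\cup\{\beta,\gamma\}$ is good. Its fibre over $(b_0,t'(\beta))$ is a single point, and therefore $t'(\gamma)=q$.

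By Proposition~\ref{pin}(2), we now have a homeomorphism
$$E'\times U\to T_{M'\cup\{\beta,\gamma\}}$$
over $T_{M'}$ which sends $(b_0,q,0)$ to the restriction of $t'$. Choose $\delta$ such that $M\cup\{\alpha,\delta\}$ is good and $T_{M\cup\{\alpha,\delta\}}=E\times U$. Map $E\times U$ onto $E'\times U$, using $h$ on the first factor and the translation taking $t(\delta)$ to $0$ on the second. Composing the two homeomorphisms gives the required approximation. The claim is proved.

The symmetric claim holds for the range. We apply the two claims alternately for $\lambda$ steps, passing to unions of the index sets and to inverse limits at limit stages. Each step adds finitely many indices, so the index sets have size less than $\lambda$ at every stage before $\lambda$. In the end both index sets equal $\lambda$, and we obtain a homeomorphism of $T$ taking $t$ to $t'$. \hfill$\Box$
\medskip

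\noindent\textit{Proof of Theorem~\ref{main}.}
Let $T$ and $\psi$ be as in Example~\ref{ex}. Put $L=(K\times U^\lambda)^\theta$, and let $\Gamma$ be the subgroup of $(G\times U^\lambda)^\theta$ generated by $L$. Since $L$ is compact, $\Gamma$ is $\sigma$-compact. The restriction of $\psi^\theta$ to $\Gamma$ maps $L$ onto the zero-dimensional homogeneous compactum $T^\theta$.

Let $Y_i\subset T^\theta$, $i<\theta$, be dyadic compacta. Since $T$ is not dyadic, the projection of $Y_i$ to the $i$-th factor omits some point $t_i$. Then $(t_i)_{i<\theta}$ belongs to none of the $Y_i$. \hfill$\Box$

\end{document}
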